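\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\TPP}{\mathrm{TPP}}
\newcommand{\tpp}{\mathrm{tpp}}
\newcommand{\lfdr}{\mathrm{lfdr}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\title{Controlled Variable Selection without a Model for the Design}
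\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When predictors outnumber observations, the standard methods for variable selection with false discovery rate (FDR) control need either a model for the predictors or a very sparse signal. The empirical Bayes procedure of \citet{hw}, for example, is derived for an i.i.d.\ Gaussian design. We show that neither is needed when $n/p\to\delta>0$, however small $\delta$ is. Assuming only bounded eighth moments and a lower bound on the eigenvalues of the unknown covariance, we use $o(n)$ observations to construct an upper confidence bound for the number of nulls in a candidate set. The bound is valid in finite samples and asymptotically tight. It gives control of the FDR, and of the maximum local FDR of a binned importance statistic, at no asymptotic cost in power. For bounded priors, it also gives one valid procedure that is as powerful as the best procedure that knows the design distribution, the prior and the noise level. All this holds although, for $\delta<1$, there are designs under which no valid test of a single coefficient beats a coin toss. Finally, we prove that a set of discoveries can be certified in this way if $n\ge p^{1-o(1)}$, and in general cannot if $n\le p^{1-c}$. Our rates of convergence are very slow: the results determine what is possible, and do not yet give a practical method.
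\end{abstract}

\section{Introduction}

Suppose that a response and $p$ predictors are measured on $n$ subjects and are related by
\begin{equation}\label{eq:model}
Y=\bX\beta+\zeta ,
\end{equation}
and that we wish to find the predictors with $\beta_i\ne0$. For $S\subseteq[p]=\{1,\dots,p\}$, let $V(S)=\#\{i\in S:\beta_i=0\}$ and $D(S)=|S|-V(S)$ count the false and the true discoveries in $S$. The false discovery proportion and the true positive proportion are
\[
\FDP(S)=\frac{V(S)}{|S|},\qquad \TPP(S)=\frac{D(S)}{D([p])},
\]
with $0/0=0$. A procedure $\hat S$ is \emph{valid at level $q$} on a class of distributions if $\EE\,\FDP(\hat S)\le q$ for every member of the class.

The power of selection procedures is best understood in the approximate message passing (AMP) framework, where $n/p\to\delta$, a fixed fraction of the coefficients is nonzero, and $\bX$ has i.i.d.\ Gaussian entries. Building on \citet{bm}, the tradeoff between FDP and TPP was computed for the Lasso path by \citet{sbc} and for thresholded estimators by \citet{wwm}. \citet{hw} showed that the best function of a Lasso estimate is its local false discovery rate (lfdr), and that an empirical Bayes rule attains the resulting curve. They asked whether an lfdr-based error rate can be controlled in finite samples. \citet{alm} proposed a valid procedure that they conjecture to be optimal among all procedures when the prior is known.

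These methods use the distribution of the design to obtain the null distribution of their statistics. The extension to correlated Gaussian designs \citep{cmw} needs the covariance, and model-X knockoffs \citep{cfjl} need the whole distribution. If $n$ is large enough compared with $p$, one can instead condition on $\bX$ \citep{bc} or on the sample covariance \citep{hj}. If $n<p$, an unstructured covariance cannot be estimated, and the available guarantees rest on a vanishing fraction of nonzero coefficients \citep{jj,dlxl}. Without sparsity, even one coefficient can be impossible to test \citep{bfz}. This leaves a basic question. If $n<p$, sparsity is linear and the design distribution is unknown, can a valid procedure have any power, and if so, how much?

We show that asymptotically nothing is lost. Our main tool is a confidence bound for $V(S)$ that uses a vanishing fraction of the sample, is valid on a nonparametric class of distributions, and is accurate to $o(p)$ (Theorem~\ref{thm:bound}). With it, any selection rule can be made valid without losing power (Theorem~\ref{thm:fdr}). In particular, the lfdr oracle of \citet{hw} can be matched for any statistic and any design in the class (Corollary~\ref{cor:curve}), and so can the best of all procedures (Theorem~\ref{thm:bayes}). The bound also answers their question on finite-sample lfdr control, for binned statistics (Theorem~\ref{thm:lfdr}). Two further results show the limits of this phenomenon. It cannot be obtained from tests of single coefficients, since all valid tests may be powerless (Theorem~\ref{thm:single}). It extends to $n\ge p^{1-o(1)}$ and no further (Theorem~\ref{thm:range}).

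Several ingredients come from earlier work. \citet{kv} estimated the explained variance from $o(p)$ observations by replacing the unknown inverse covariance with a polynomial, and \citet{clm} developed related moment methods for low-dimensional functionals. Our gradient iteration is a way to implement this idea. \citet{vg} proved that the explained variance cannot be estimated when $n\le p^{1-c}$, the same boundary that we find. Counting zero means by Fourier deconvolution is due to \citet{jin}, and was used in regression with independent predictors by \citet{cv}. \citet{fsww} estimate an i.i.d.\ prior in \eqref{eq:model} by a method of moments with sublinear sample size. We differ in counting the nulls \emph{inside a selected set}, for every fixed $\beta$, however it is aligned with the unknown covariance. This is what validity requires.

Section~\ref{sec:setup} gives the setup, and Section~\ref{sec:proc} describes the procedure. Section~\ref{sec:theory} contains the main results, Section~\ref{sec:lfdr} treats the lfdr, and Section~\ref{sec:disc} discusses limitations. All proofs are in the Appendix.

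\section{The setup and review of existing results}\label{sec:setup}

Write the rows of $(\bX,Y)$ as $(x_\mu^\top/\sqrt p,\,y_\mu)$, where the pairs $(x_\mu,y_\mu)$, $\mu\le n$, are i.i.d.\ copies of $(x,y)\sim P$. Put
\[
\Sigma=\EE\,xx^\top,\qquad \theta=\Sigma^{-1}\EE\,xy,\qquad \beta=\sqrt p\,\theta .
\]
This is the coefficient vector in \eqref{eq:model} whenever the noise is orthogonal to the predictors. We write $|a|$ for the Euclidean norm and $\|\cdot\|_8$ for the $L^8$ norm of a random variable. For $K\ge1$, let $\calP_K$ be the class of all $P$ such that
\begin{equation}\label{eq:class}
\|a^\top x\|_8\le K|a|\ \text{ for all }a\in\RR^p,\qquad \Sigma\succeq K^{-2}I,\qquad \|y\|_8\le K .
\end{equation}
There is no further restriction on the dependence between the predictors. Neither $\beta$ nor $\Sigma^{-1}$ need be sparse, and the noise may be heteroscedastic. If $\beta$ is random, $P$ denotes the conditional law given $\beta$.

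In the \emph{AMP setup}, $n/p\to\delta\in(0,\infty)$, the entries of $\bX$ are i.i.d.\ $\calN(0,1/n)$, $\zeta\sim\calN(0,\sigma^2I)$ with $\sigma>0$, and
\begin{equation}\label{eq:prior}
\beta_i\overset{iid}{\sim}\Pi=(1-\epsilon)\delta_0+\epsilon\Pi_1,\qquad 0<\epsilon<1,\quad \Pi_1(\{0\})=0,\quad \EE\,\Pi^2<\infty,
\end{equation}
with $\bX,\zeta,\beta$ independent. By Theorem~1.5 of \citet{bm}, the empirical distribution of the pairs $(\hat\beta_i(\lambda),\beta_i)$, where $\hat\beta(\lambda)$ is the Lasso estimate, then converges weakly to the law of $(\eta(\Pi+\tau Z),\Pi)$. Here $Z$ is standard normal, $\tau$ is a constant, and $\eta$ is a soft-thresholding function.

More generally, say that statistics $T_i\in\RR^d$ have a \emph{two-groups limit} if the empirical distribution of $(T_i,\mathbf 1\{\beta_i=0\})$ converges weakly, in probability, to the law of a pair $(T,H)$. In that case define
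\begin{equation}\label{eq:curve}
\lfdr(t)=\PP(H=1\mid T=t),\qquad
\tpp^*(q)=\sup_{B:\ \PP(H=1\mid T\in B)<q}\PP(T\in B\mid H=0),
\end{equation}
where $B$ ranges over Borel sets of positive probability and $\sup\emptyset=0$. For the Lasso in the AMP setup, this is the oracle curve of \citet{hw}. They attain it by using the explicit form $\eta(\tau Z)$ of the null distribution. No such formula is available on $\calP_K$.

\section{A selection procedure for unknown designs}\label{sec:proc}

The idea is to run a few steps of gradient descent, each on a fresh and small batch of rows. The variance of the iterates can grow very quickly, but their mean converges to $\theta$. The result is an estimate of $\beta$ that is useless coordinate by coordinate. Its errors, however, are nearly centered, nearly Gaussian and only weakly correlated, so they can be removed from an average over many coordinates.

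Let $J=J_p$ be the largest nonnegative integer with $16J^5(3J)^{2J}\le\log p$. If $J\ge2$, set
\[
m=\lceil p/J^2\rceil,\qquad R=(3J)^J,\qquad L=J^3R^2,\qquad \Delta=J^{-1}+JK^2e^{-J/K^4}.
\]
If $J<2$ or $n<3Jm$, the procedure \emph{aborts}. Otherwise it reserves $3J$ disjoint batches $I_j,I_j',I_j''$, $j\le J$, of $m$ rows each, and divides their entries by $K$. This takes $3Jm=o(p)$ rows. The other rows are called \emph{training rows}.

First, starting from $w_0=0$, compute for $j=1,\dots,J$
\begin{equation}\label{eq:sgd}
g_\mu=\frac1m\,x_\mu(y_\mu-x_\mu^\top w_{j-1})\quad(\mu\in I_j),\qquad w_j=w_{j-1}+\sum_{\mu\in I_j}g_\mu ,
\end{equation}
and put $\tilde\beta=\sqrt p\,w_J$. Abort if $1+\max_{j<J}|w_j|>R$.

Second, estimate the variance of each $\tilde\beta_i$. Let $\hat\Sigma'_k=m^{-1}\sum_{\mu\in I'_k}x_\mu x_\mu^\top$, $B'_0=I$ and $B'_k=B'_{k-1}(I-\hat\Sigma'_k)$. Define $B''_k$ in the same way from the batches $I''_k$. Let $\hat v_i$ be the point of $[0,L]$ closest to
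\begin{equation}\label{eq:var}
p\sum_{j=1}^J\sum_{\mu\in I_j}(B'_{J-j}g_\mu)_i\,(B''_{J-j}g_\mu)_i .
\end{equation}

Third, deconvolve:
\begin{equation}\label{eq:U}
F_i=\int_{-1}^1(1-|u|)\cos(Ju\tilde\beta_i)\,e^{J^2u^2\hat v_i/2}\,du,\qquad
U(S)=\sum_{i\in S}F_i+\Delta p .
\end{equation}
If the procedure aborts, put $U\equiv\infty$. The quantity $U(S)$ is our bound on $V(S)$.

To select variables, let $\calC$ be any family of at most $\log_2p$ subsets of $[p]$ computed from the training rows. Let $\calU(\calC)$ consist of all unions of pairwise disjoint members of $\calC$, and put $\pi_p=p^{-1/8}\log_2p$. We select
\begin{equation}\label{eq:Shat}
\hat S\in\arg\max\big\{|S|-U(S):\ S\in\calU(\calC),\ U(S)\le(q-\pi_p)|S|\big\},
\end{equation}
with $\hat S=\emptyset$ if no set is feasible or if $\pi_p\ge q$. Since $|\calU(\calC)|\le p$, this takes polynomial time once $\calC$ is given.

The main example of $\calC$ comes from statistics $T_i\in\RR^d$ computed on the training rows. Cut $[-l,l)^d$ into dyadic cubes of side $2^{-l}$, and treat the rest of $\RR^d$ as one more bin. Let $l=l_p\to\infty$ so slowly that there are at most $\sqrt J$ bins. The \emph{cells of $T$} are the sets of variables whose statistics fall in the same bin. For a cell $C$, the ratio $U(C)/|C|$ is an empirical Bayes estimate of the lfdr that uses no formula for the null distribution.

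\section{Theoretical results}\label{sec:theory}

Our first result is nonasymptotic and uniform over $\calP_K$.

\begin{theorem}\label{thm:bound}
Let $P\in\calP_K$. With probability at least $1-\pi_p$, the following hold for all $S\in\calU(\calC)$ at once: $V(S)\le U(S)$ and, unless the procedure aborts,
\[
U(S)\le\#\{i\in S:|\beta_i|\le J^{-1/2}\}+6\Delta p .
\]
If $J\ge2$ and $n\ge3Jm$, the procedure aborts with probability at most $1/J$.
\end{theorem}

For asymptotic statements about $\hat S$ we take $K=K_p=\max(1,J_p^{1/8})$. Then $\Delta\to0$, and $\calP_{K_p}$ eventually contains every fixed class $\calP_K$, so that no constant has to be specified. The next assumption is used only for power.

\begin{assumption}\label{as:1}
As $p\to\infty$, $\liminf n/p>0$. With probability tending to one, $P\in\calP_{K_p}$ and $D([p])\ge cp$ for a fixed $c>0$. Moreover, $\#\{i:0<|\beta_i|\le J_p^{-1/2}\}=o_P(p)$.
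\end{assumption}

The conditions on $\beta$ hold for every prior \eqref{eq:prior}. In particular, the AMP setup satisfies the assumption.

\begin{theorem}\label{thm:fdr}
For all $n,p,K$ and $\calC$, the procedure \eqref{eq:Shat} is valid at level $q$ on $\calP_K$, and $\PP(\FDP(\hat S)>q)\le\pi_p$. Under Assumption~\ref{as:1}, for every $q'<q$,
\[
\TPP(\hat S)\ge\max\{\TPP(S):S\in\calU(\calC),\ \FDP(S)\le q'\}-o_P(1).
\]
\end{theorem}

For example, $\calC$ may contain the output of a method that relies on a guessed model for the design. If that method has FDP at most $q'$, its power is retained. If the guess is wrong, the FDR is still controlled. Taking $\calC$ to be the cells of a statistic gives the oracle curve \eqref{eq:curve}.

\begin{corollary}\label{cor:curve}
Suppose that Assumption~\ref{as:1} holds, that the statistics $T_i$ have a two-groups limit, and that $\calC$ contains the cells of $T$. Then $\TPP(\hat S)\ge\tpp^*(q)-o_P(1)$.
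\end{corollary}

In the AMP setup, removing $o(n)$ rows does not change $\delta$, so the curve of \citet{hw} is attained by a procedure that is valid on all of $\calP_{K_p}$. There is room in $\calC$ for the cells of a growing number of statistics. Hence the best of countably many values of $\lambda$ is matched as well.

We next compare with all procedures, whether or not they are based on a given statistic.

\begin{theorem}\label{thm:bayes}
For each $q$ there is a procedure $\hat S$, valid at level $q$ on $\calP_{K_p}$ for all $n$ and $p$, with the following property. Let $n/p\to\delta\in(0,\infty)$, and let the law of $x$ satisfy the first two conditions in \eqref{eq:class} for some fixed $K$. Let $\zeta\sim\calN(0,\sigma^2I)$ with $\sigma>0$, let $\beta$ follow \eqref{eq:prior} with $\Pi$ of bounded support, and let $\bX,\zeta,\beta$ be independent. Then, for some $n_0=n-o(n)$ and every $q'<q$,
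\[
\EE\,\TPP(\hat S)\ \ge\ \sup_{\tilde S}\ \EE\big[\TPP(\tilde S)\,\mathbf 1\{\FDP(\tilde S)\le q'\}\big]-o(1).
\]
The supremum is over all procedures based on $n_0$ rows, including those that know $\Pi$, $\sigma$ and the law of $x$ and have no validity guarantee.
\end{theorem}

Thus knowledge of the design distribution is worth at most $o(n)$ observations. The procedure in this theorem computes posterior distributions and does not run in polynomial time.

FDR control is usually obtained by combining valid tests of the individual hypotheses. The next result shows that this route is closed here.

\begin{theorem}\label{thm:single}
Let $\delta<1$. Modify the AMP setup by drawing a uniform unit vector $u\in\RR^p$ and giving the rows of $\bX$ the covariance $n^{-1}\{I-(1-K_p^{-1})uu^\top\}$. The modified model is contiguous to the AMP setup. Under it, every sequence of tests of $\beta_1=0$ with level $\alpha$ on the Gaussian members of $\calP_{K_p}$ satisfies
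\[
\limsup_{p\to\infty}\ \PP(\text{reject}\mid\beta_1\ne0)\le\alpha .
\]
\end{theorem}

This holds for every $\Pi_1$, however strong the signals. By contiguity, the Lasso has the same two-groups limit in the modified model as in the AMP setup, and Corollary~\ref{cor:curve} applies. So the oracle power is attained, with FDR control, in a model where none of the hypotheses can be tested separately.

Finally, we ask how far beyond $p\asymp n$ one can go. A \emph{certifier} receives a set $S$ of size $s\ge1$ and $n$ rows independent of $S$, and returns either $S$ or $\emptyset$. Call $P$ \emph{$M$-regular} for $S$ if
\[
\sqrt s\,|\theta_i|\ge1/M\ \text{ for all non-null }i\in S,\qquad
\sqrt s\,\|\Sigma^j\theta\|_\infty\le M^{j+1}\ \text{ for all }j\ge0 .
\]
The second condition holds, for instance, if $\sqrt s\,\|\theta\|_\infty$ and the absolute row sums of $\Sigma$ are at most $M$.

\begin{theorem}\label{thm:range}
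Let $p\to\infty$ and $0\le q'<q<1$.
\begin{enumerate}
\item[(a)] Suppose $n\ge p^{1-o(1)}$, and fix $K,M\ge1$. There is a certifier, valid at level $q$ on $\calP_K$, that returns $S$ with probability tending to one, uniformly over $S$ and over the $M$-regular $P\in\calP_K$ with $\FDP(S)\le q'$.
\item[(b)] Suppose $n\le p^{1-c}$ for some $c>0$. There is $M=M(c)$ such that, for every $S$ with $s\le p/2$ and every certifier valid at level $q$ on $\calP_4$, some $M$-regular $P\in\calP_4$ has $\FDP(S)=0$ and yet $S$ is returned with probability at most $q+o(1)$.
\end{enumerate}
\end{theorem}

Part (a) can be applied to $n/\log n$ of the rows, so calibration again costs a vanishing fraction of the sample. In part (b), the probability $q$ is achieved by ignoring the data.

\section{Controlling the lfdr: beyond the FDR}\label{sec:lfdr}

A set with a small FDP may still contain groups of variables that are mostly null. For this reason \citet{sxf} proposed to control the \emph{max-lfdr}, the expected maximum of the lfdr over the discoveries. They achieved this for independent $p$-values with a monotone density. \citet[Section~6]{hw} raised the problem of obtaining such a guarantee in regression.

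Let $\calC$ be the cells of a statistic $T$. Let $\hat S^{\rm loc}$ be the union of the cells with $U(C)\le(q-\pi_p)|C|$, or $\emptyset$ if $\pi_p\ge q$.

\begin{theorem}\label{thm:lfdr}
For all $n,p,K$ and $P\in\calP_K$, with $\max\emptyset=0$,
\begin{equation}\label{eq:maxlfdr}
\EE\max_{C\in\calC,\ C\subseteq\hat S^{\rm loc}}\FDP(C)\le q .
\end{equation}
If Assumption~\ref{as:1} holds and the $T_i$ have a two-groups limit, then
\[
p^{-1}\big\{q|\hat S^{\rm loc}|-V(\hat S^{\rm loc})\big\}\ge\EE\,(q-\lfdr(T))_+-o_P(1).
\]
\end{theorem}

The utility $q|S|-V(S)$ is the one that the oracle rule $\{\lfdr(T)<q\}$ maximizes, and the right side is the value of that rule.

To relate \eqref{eq:maxlfdr} to the max-lfdr, list the variables in uniformly random order, and report for each only its bin and whether it was selected. Given the data, $\beta$ and this report, an entry of the list is uniformly distributed over its cell. Its probability of being null given the report alone is therefore the conditional expectation of the FDP of its cell. By Jensen's inequality and \eqref{eq:maxlfdr}, the expected maximum of these posterior probabilities over the selected entries is at most $q$. No independence or monotonicity is needed.

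\section{Discussion}\label{sec:disc}

The main limitation is quantitative. The parameter $J$ grows like $\log\log p/\log\log\log p$, and with our constants the procedure selects nothing at any realistic $p$. For this reason we report no simulations. Some slowness is to be expected, since the minimax rate for estimating a null proportion is logarithmic even for independent normal means \citep{cj}. We do not know the optimal rate in our setting.

The class $\calP_K$ excludes nearly singular designs and designs with very large eigenvalues. Our hypotheses concern linear coefficients, whereas model-X methods test conditional independence for an arbitrary response. The guarantee in Theorem~\ref{thm:lfdr} concerns the lfdr of the binned statistic, and not the posterior probability given all the data. Finally, the construction for Theorem~\ref{thm:range}(b) is not a Gaussian linear model, and we have not proved the same boundary for that smaller class.

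\appendix
\section{Proofs}

We begin with two lemmas on the iteration \eqref{eq:sgd}. Dividing $(x,y)$ by $K$ does not change $\theta$, so in these lemmas we assume
\[
\|a^\top x\|_8\le|a|,\qquad\|y\|_8\le1,\qquad K^{-4}I\preceq\Sigma\preceq I .
\]
Put $A=I-\Sigma$, $\rho=p/m$ and $R_j=1+\max_{l\le j}|w_l|$. Let $\calF_j$ be generated by the batches $I_1,\dots,I_j$. For $\mu\in I_j$, write
\[
r_\mu=y_\mu-x_\mu^\top w_{j-1},\quad
f_j=\EE[x_\mu r_\mu\mid\calF_{j-1}]=\Sigma(\theta-w_{j-1}),\quad
G_j=\EE[x_\mu x_\mu^\top r_\mu^2\mid\calF_{j-1}].
\]
The conditional $L^8$ norm of $r_\mu$ is at most $R_{j-1}$. By H\"older's inequality,
\begin{equation}\label{eq:G}
f_jf_j^\top\preceq G_j\preceq R_{j-1}^2I .
\end{equation}

\begin{lemma}\label{lem:sgd}
For arbitrary $J,m\ge1$, the iteration \eqref{eq:sgd} satisfies
\begin{equation}\label{eq:mart}
w_J=(I-A^J)\theta+\sum_{j=1}^J\sum_{\mu\in I_j}A^{J-j}(g_\mu-f_j/m),
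\end{equation}
where the double sum has mean zero. Moreover,
\[
|A^J\theta|\le K^2e^{-J/K^4},\qquad \EE R_j^2\le(2+\sqrt\rho)^{2j},\qquad \Cov(w_J)\preceq\frac{J(2+\sqrt\rho)^{2J}}m\,I .
\]
\end{lemma}

\begin{proof}
Iterating $w_j-\theta=A(w_{j-1}-\theta)+\sum_{\mu\in I_j}(g_\mu-f_j/m)$ gives \eqref{eq:mart}, and the summands are martingale differences. Since $\theta^\top\Sigma\theta\le\EE y^2\le1$, we have $|\theta|\le K^2$. Together with $0\preceq A\preceq(1-K^{-4})I$, this gives the first bound. By \eqref{eq:G}, $\EE[|w_j-w_{j-1}|^2\mid\calF_{j-1}]\le(1+\rho)R_{j-1}^2$. The second bound follows from $R_j\le R_{j-1}+|w_j-w_{j-1}|$ and Minkowski's inequality. Finally, batch $j$ contributes at most $m^{-1}\EE R_{j-1}^2\,I$ to the covariance.
\end{proof}

\begin{lemma}\label{lem:cf}
Let $J\ge2$ and $m,R,L$ be as in Section~\ref{sec:proc}. Put $\Lambda=J^2L$, $b=(I-A^J)\beta$ and $\calA=\{R_{J-1}\le R\}$. For every fixed $S\subseteq[p]$ and $|\omega|\le J$,
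\[
\EE\,\mathbf 1_\calA\Big|\sum_{i\in S}\big(e^{\ii\omega\tilde\beta_i+\omega^2\hat v_i/2}-e^{\ii\omega b_i}\big)\Big|\le e^\Lambda p^{3/4}.
\]
\end{lemma}

\begin{proof}
We use $\rho\le J^2$ and $\Lambda=J^5R^2$ throughout.

\emph{Step 1: an approximate exponential martingale.} Let $\chi_j=\mathbf 1\{R_{j-1}\le R\}$. For $\mu\in I_j$, put
\[
d_\mu=\chi_j\sqrt p\,A^{J-j}(g_\mu-f_j/m),\qquad
\Gamma_j=m\,\EE[d_\mu d_\mu^\top\mid\calF_{j-1}]=\chi_j\rho\,A^{J-j}(G_j-f_jf_j^\top)A^{J-j}.
\]
Let $N_j=\sum_{\mu\in I_j}d_\mu$, $N=\sum_jN_j$ and $\Gamma=\sum_j\Gamma_j$. Then $0\preceq\Gamma\preceq LI$ by \eqref{eq:G}, and $\tilde\beta=b+N$ on $\calA$.

Fix $a$ with $|a|^2\le2J^2$. Given $\calF_{j-1}$, the variables $a^\top d_\mu$, $\mu\in I_j$, are i.i.d.\ and centered, with $L^3$ norm at most $2\sqrt p\,|a|R/m$. A centered variable $\xi$ satisfies $|\EE e^{\ii\xi}-e^{-\EE\xi^2/2}|\le\frac12\EE|\xi|^3$, by a Taylor expansion of $e^{\ii\xi}$ and of its Gaussian counterpart. Hence
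\[
\big|\EE[e^{\ii a^\top N_j}\mid\calF_{j-1}]-e^{-a^\top\Gamma_ja/2}\big|\le\frac{4p^{3/2}R^3|a|^3}{m^2}\le\frac{12J^7R^3}{\sqrt p}.
\]
Let $\Psi(a)=\exp(\ii a^\top N+a^\top\Gamma a/2)$. The matrix $\Gamma_j$ is $\calF_{j-1}$-measurable and $a^\top\Gamma a/2\le\Lambda$. Telescoping over $j$ therefore gives
\begin{equation}\label{eq:psi}
|\EE\Psi(a)-1|\le12\Lambda^2e^\Lambda/\sqrt p .
\end{equation}

\emph{Step 2: averaging over coordinates.} Let $e_i$ be the standard basis vectors and $\Psi_i=\Psi(\omega e_i)$. The numbers $\Psi_i\overline{\Psi_l}$ and $\Psi(\omega(e_i-e_l))$ have the same argument. The logarithms of their moduli are at most $\Lambda$ and differ by $\omega^2\Gamma_{il}$. Three applications of \eqref{eq:psi} thus give
\[
\big|\EE(\Psi_i-1)(\overline{\Psi_l}-1)\big|\le36\Lambda^2e^\Lambda/\sqrt p+J^2e^\Lambda\,\EE|\Gamma_{il}| .
\]
Since $\sum_{i,l}|\Gamma_{il}|\le p\|\Gamma\|_F\le p^{3/2}L$, we obtain
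\begin{equation}\label{eq:step2}
\EE\Big|\sum_{i\in S}e^{\ii\omega b_i}(\Psi_i-1)\Big|\le\big(37\Lambda^2e^\Lambda p^{3/2}\big)^{1/2}\le7\Lambda e^{\Lambda/2}p^{3/4}.
\end{equation}
On $\calA$, this sum is the one in the lemma with $\Gamma_{ii}$ in place of $\hat v_i$.

\emph{Step 3: estimating the variances.} Fix $i$ and let $a_k=B_k'^\top e_i$, so that
\[
a_k=Aa_{k-1}-(\hat\Sigma_k'-\Sigma)a_{k-1}.
\]
Given $a_{k-1}$, the last term is centered, with covariance at most $m^{-1}|a_{k-1}|^2I$. By induction, for $k\le J$,
\begin{equation}\label{eq:ak}
\EE a_k=A^ke_i,\qquad\EE|a_k|^2\le(1+\rho)^k\le R^2,\qquad
\Cov(a_k)\preceq\frac1m\sum_{l<k}(1+\rho)^l\,I\preceq\frac{R^2}p\,I .
\end{equation}
Fix $j$, and put $a'=B_{J-j}'^\top e_i$, $a''=B_{J-j}''^\top e_i$ and $\bar a=A^{J-j}e_i$. The $j$th term of \eqref{eq:var} equals $\rho\,a'^\top\hat G_ja''$, where $\hat G_j=m^{-1}\sum_{\mu\in I_j}x_\mu x_\mu^\top r_\mu^2$. Write
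\[
a'^\top\hat G_ja''-\bar a^\top G_j\bar a
=a'^\top(\hat G_j-G_j)a''+(a'-\bar a)^\top G_ja''+\bar a^\top G_j(a''-\bar a).
\]
The vectors $a'$, $a''$ and the $\sigma$-field $\calF_J$ are independent. On $\{\chi_j=1\}$, H\"older's inequality bounds the second moment of the first term, given $a',a''$ and $\calF_{j-1}$, by $R^4|a'|^2|a''|^2/m$. By \eqref{eq:G} and \eqref{eq:ak}, the three terms multiplied by $\chi_j$ have $L^2$ norms at most $JR^4/\sqrt p$, $R^4/\sqrt p$ and $R^3/\sqrt p$. The rank-one part of $\Gamma_j$ has trace $\chi_j\rho|A^{J-j}f_j|^2\le\rho R^2$. Projection onto $[0,L]$ can only reduce the error, so
\[
\sum_{i=1}^p\EE\,\mathbf 1_\calA|\hat v_i-\Gamma_{ii}|\le J^3(J+3)R^4\sqrt p .
\]
The function $v\mapsto e^{\omega^2v/2}$ is Lipschitz on $[0,L]$ with constant $\frac12J^2e^{\Lambda/2}$. Replacing $\Gamma_{ii}$ by $\hat v_i$ therefore adds at most $2\Lambda^2e^{\Lambda/2}\sqrt p$ to \eqref{eq:step2}. Finally, $7\Lambda+2\Lambda^2\le e^{\Lambda/2}$ because $J\ge2$.
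\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We may assume $J\ge2$ and $n\ge3Jm$. By Lemma~\ref{lem:sgd}, $\EE R_{J-1}^2\le(3J)^{2J-2}$, so $\PP(\calA^c)\le1/J$. Let
\[
\varphi(t)=\int_{-1}^1(1-|u|)\cos(Jut)\,du=\Big(\frac{\sin(Jt/2)}{Jt/2}\Big)^2 .
\]
This function is $J$-Lipschitz, and
\begin{equation}\label{eq:fejer}
\mathbf 1\{t=0\}\le\varphi(t)\le\mathbf 1\{|t|\le J^{-1/2}\}+4/J .
\end{equation}
Condition on the training rows. Apply Lemma~\ref{lem:cf} with $\omega=Ju$, take real parts and integrate. This gives $\EE\,\mathbf 1_\calA|\sum_{i\in C}(F_i-\varphi(b_i))|\le e^\Lambda p^{3/4}$ for each $C\in\calC$. By Markov's inequality and $16\Lambda\le\log p$,
\[
\PP\Big(\calA,\ \sum_{C\in\calC}\Big|\sum_{i\in C}(F_i-\varphi(b_i))\Big|>\frac pJ\Big)\le Je^\Lambda p^{-1/4}\log_2p\le\pi_p .
\]
Also, $\sum_i|\varphi(b_i)-\varphi(\beta_i)|\le Jp|A^J\theta|\le pJK^2e^{-J/K^4}$. So, outside the event above, either the procedure aborts or
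\[
\Big|\sum_{i\in S}(F_i-\varphi(\beta_i))\Big|\le\Delta p\qquad\text{for all }S\in\calU(\calC).
\]
Both inequalities of the theorem now follow from \eqref{eq:fejer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
We may assume $\pi_p<q$. On the event of Theorem~\ref{thm:bound}, $\FDP(\hat S)\le q-\pi_p$. This gives the two finite-sample claims.

Under Assumption~\ref{as:1}, Theorem~\ref{thm:bound}, applied conditionally on $\beta$, gives
\begin{equation}\label{eq:E}
E:=\max_{S\in\calU(\calC)}|U(S)-V(S)|=o_P(p).
\end{equation}
Let $S^*$ attain the maximum in the statement. If $E\le(q-\pi_p-q')|S^*|$, then $S^*$ is feasible in \eqref{eq:Shat}, and so $D(\hat S)\ge D(S^*)-2E$. Otherwise $D(S^*)\le|S^*|\le E/(q-\pi_p-q')$ for large $p$. In both cases $D(\hat S)\ge D(S^*)-o_P(p)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
Fix a Borel set $B$ and $\eta>0$. Choose a compact set $B_1$ and an open set $B_2$ with $B_1\subseteq B\subseteq B_2$ and $\PP(T\in B_2\setminus B_1)<\eta$. There is a finite union $B'$ of dyadic cubes whose interior contains $B_1$ and whose closure lies in $B_2$. For large $p$, the set $S=\{i:T_i\in B'\}$ is a union of cells. By the portmanteau theorem,
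\begin{equation}\label{eq:port}
\begin{aligned}
|V(S)/p-\PP(T\in B,H=1)|&\le\eta+o_P(1),\\
|D(S)/p-\PP(T\in B,H=0)|&\le\eta+o_P(1).
\end{aligned}
\end{equation}
If $B$ is admissible in \eqref{eq:curve} and $\eta$ is small, there is $q'<q$ such that $\FDP(S)\le q'$ with probability tending to one. Apply Theorem~\ref{thm:fdr}, let $\eta\to0$, and take the supremum over $B$.
\end{proof}

The next lemma is used for Theorems~\ref{thm:bayes} and~\ref{thm:range}.

\begin{lemma}\label{lem:poly}
Let $Q(t)=\sum_{l=0}^kc_lt^l$, and let $W^1,\dots,W^k$ be independent copies of a random vector with mean $b$ and covariance $\Gamma\preceq vI$. Then $\hat\Xi=\sum_lc_l\sum_{i\in S}W_i^1\cdots W_i^l$ is unbiased for $\Xi=\sum_{i\in S}Q(b_i)$, and
\[
\Var\hat\Xi\le C_Q(v+v^k)\sum_{i\in S}(1+b_i^2)^{k-1},
\]
where $C_Q$ depends only on $Q$.
\end{lemma}

\begin{proof}
Unbiasedness follows from independence. The variance of $\sum_{i\in S}W_i^1\cdots W_i^l$ is
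\[
\sum_{t=1}^l\binom lt\sum_{i,i'\in S}(b_ib_{i'})^{l-t}\,(\Gamma_{ii'})^t .
\]
The matrix with entries $(\Gamma_{ii'})^t$ is a principal submatrix of $\Gamma^{\otimes t}$, so its norm is at most $v^t$. The inner sum is therefore at most $v^t\sum_{i\in S}b_i^{2(l-t)}$. Add the standard deviations over $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Split the training rows into a second part of $\lfloor n/\log n\rfloor$ rows and a first part made of the other $n_0$ rows. For every integer $r\ge1$ and all rationals $0\le q_1<q_2<q$, we define below a set $S^{(r,q_1,q_2)}$ from the training rows. Let $\calC$ consist of the first $\lfloor\log_2p\rfloor$ of these sets in a fixed enumeration, and use \eqref{eq:Shat}. If there are too few rows, select nothing. Validity follows from Theorem~\ref{thm:fdr}. In Steps 1--3 the triple $(r,q_1,q_2)$ is fixed.

\emph{Step 1: a net of priors.} We use moment matching, as in \citet{gv}. Consider the parameters $(\epsilon,\sigma,\Pi_1)$ as in \eqref{eq:prior} with $\sigma\in[1/r,r]$ and $\Pi_1$ supported in $[-r,r]$. Classify them by rounding $\epsilon$, $\sigma$ and the first $\lceil\log p\rceil$ moments of $\Pi_1/r$ down to multiples of $p^{-2}$. Let the net $\mathcal V$ contain one parameter from each nonempty class. Then $\log|\mathcal V|=O(\log^2p)$. For large $r$ the true parameter belongs to one of these classes; let $\nu_0$ be its representative.

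We claim that the joint laws of $(\bX,Y,\{i:\beta_i=0\})$ under the truth and under $\nu_0$ are at total variation distance $o(1)$. Changing $\epsilon$ and $\sigma$ costs $O(1/p)$. By \eqref{eq:class} and the fourth moment bound for a sum of i.i.d.\ variables, each column satisfies $|\bX_i|^2\le2K^2n/p$ with probability $1-O(n^{-2})$. So all columns do with probability $1-o(1)$. Condition on such an $\bX$ and on the null set, and change the laws of the non-null coefficients one at a time. If the other coefficients are revealed, $Y$ reduces to the observation $|\bX_i|\beta_i/\sigma+\calN(0,1)$, whose mean is bounded by a constant $C$. Let $\gamma_l$ be the difference between the $l$th moments of this mean under the two laws. By the Hermite expansion, the two likelihood ratios with respect to $\calN(0,1)$ are at squared $L^2$ distance
\[
\sum_{l\ge1}\frac{\gamma_l^2}{l!}\le e^{C^2}p^{-4}+4\sum_{l>\log p}\frac{C^{2l}}{l!}=O(p^{-4}).
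\]
Each change thus costs $O(p^{-2})$, and the claim follows.

\emph{Step 2: a list of Bayes rules.} For $\nu\in\mathcal V$, let $S_\nu$ maximize the posterior expectation of $D(S)\mathbf 1\{\FDP(S)\le q_1\}$ under $\nu$, given the first $n_0$ rows. Since $\bX$ is independent of $\beta$, this rule does not depend on the law of $x$. Put $\calL=\{S_\nu:\nu\in\mathcal V\}$. By Step 1, under the truth and uniformly over the competitors $\tilde S$,
\begin{equation}\label{eq:bayes}
\EE\big[D(S_{\nu_0})\mathbf 1\{\FDP(S_{\nu_0})\le q_1\}\big]\ge\EE\big[D(\tilde S)\mathbf 1\{\FDP(\tilde S)\le q_1\}\big]-o(p).
\end{equation}

\emph{Step 3: choosing from the list.} Let $Q(t)=(1-t^2/r^2)^{r^3}$, so that $Q(0)=1$ and $0\le Q(t)\le e^{-rt^2}$ on $[-r,r]$. Put $\Xi(S)=\sum_{i\in S}Q(\beta_i)$. Give $\nu$ the uniform prior on $\mathcal V$. Let $\hat V\in\{0,\dots,p\}^{\calL}$ maximize the posterior probability, given all training rows, of the event
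\begin{equation}\label{eq:good}
\max_{S\in\calL}|\hat V(S)-\Xi(S)|\le2p^{3/4}.
\end{equation}
Again, $\hat V$ does not depend on the law of $x$.

To bound its failure probability, compare it with an estimator that uses $\Sigma$. Divide the second part of the training rows into $\lceil\log^3p\rceil$ groups. For large $p$, each group can hold $2r^3$ batches of a common size $m'\ge p/\log^5p$. Given $\nu$ and $\beta$, each batch yields a vector $W=\sqrt p\,\Sigma^{-1}\sum_\mu x_\mu y_\mu/m'$ with mean $\beta$ and covariance $O(\log^5p)$ in operator norm. By Lemma~\ref{lem:poly} and Chebyshev's inequality, each group estimates a given $\Xi(S)$ to within $p^{3/4}$ with probability $1-o(1)$, uniformly. The median over the groups therefore fails with probability at most $e^{-\log^3p}$. After rounding, these medians satisfy \eqref{eq:good} except with probability $|\mathcal V|e^{-\log^3p}$. The Bayes rule $\hat V$ does at least as well on average over $\nu$. Its failure probability under $\nu_0$ is thus at most $|\mathcal V|^2e^{-\log^3p}=o(1)$.

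Next, $0\le\Xi(S)-V(S)\le\sum_{i:\beta_i\ne0}Q(\beta_i)$. Under $\nu_0$, the last sum is $p\,\epsilon\,\EE Q(\Pi_1)+o_P(p)$, by moment matching and Chebyshev's inequality. Put $\eta_r=\EE e^{-r\Pi_1^2}+1/r$, which tends to zero as $r\to\infty$. We conclude that
\begin{equation}\label{eq:Vhat}
\max_{S\in\calL}|\hat V(S)-V(S)|\le\eta_rp
\end{equation}
with probability $1-o(1)$ under $\nu_0$. By Step 1, the same holds under the truth. Let $S^{(r,q_1,q_2)}$ maximize $|S|-\hat V(S)$ among the $S\in\calL$ with $\hat V(S)\le q_2|S|$, and be empty if there are none.

\emph{Step 4: conclusion.} Fix $\gamma>0$ and rationals with $q'\le q_1<q_2<q_3<q$. Take $r$ large enough for Step 1 and such that $\eta_r\le\gamma\min\{1/4,\ q_2-q_1,\ (q_3-q_2)/2\}$. Suppose that \eqref{eq:Vhat} holds, $\FDP(S_{\nu_0})\le q_1$ and $D(S_{\nu_0})\ge\gamma p$. Then $S_{\nu_0}$ is feasible in Step 3. Hence $S=S^{(r,q_1,q_2)}$ satisfies
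\[
D(S)\ge D(S_{\nu_0})-2\eta_rp\ge\gamma p/2,\qquad\FDP(S)\le q_2+2\eta_r/\gamma\le q_3 .
\]
Assumption~\ref{as:1} holds, so Theorem~\ref{thm:fdr} gives
\[
D(\hat S)\ge D(S_{\nu_0})\mathbf 1\{\FDP(S_{\nu_0})\le q_1\}-\gamma p-o_P(p).
\]
Take expectations, use \eqref{eq:bayes} and $D([p])/p\to\epsilon$, and let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We hide a nearly collinear direction in the design; for the contiguity of spiked covariance models, see \citet{omh}. Realize the $\beta_i$ as one infinite sequence and condition on it. Then $\beta_1$ is fixed and $|\beta|^2/p$ is bounded. By Fatou's lemma, it suffices to bound the conditional power.

Write $x=\sqrt{p/n}\,(z_1,\dots,z_p)$ and $y=\sigma z_0+n^{-1/2}\sum_{i\ge1}\beta_iz_i$. The AMP setup corresponds to $z\sim\calN(0,I_{p+1})$. Put $\kappa=K_p-1$. For a unit vector $a=(a_0,\dots,a_p)$, let $P_a$ be the law of $(x,y)$ when $z$ is centered Gaussian with precision matrix $I+\kappa aa^\top$. For large $p$, every $P_a$ lies in $\calP_{K_p}$. The modified model corresponds to $a=(0,u)$.

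Under $P_a$, the regression coefficient of $x_1$ vanishes exactly when the $(x_1,y)$ entry of the precision matrix of $(x,y)$ does, that is, when
\[
\kappa a_0a_1=\frac{\beta_1(1+\kappa a_0^2)}{\sigma\sqrt n}.
\]
This holds for $a_0=(\kappa\sqrt n)^{-1/2}$ and $a_1=a_0\beta_1(1+n^{-1/2})/\sigma$. Since $\kappa\to\infty$, we have $h:=a_0^2+a_1^2=o(n^{-1/2})$. Complete $a$ by drawing $(a_2,\dots,a_p)$ uniformly from the sphere of radius $\sqrt{1-h}$. This defines a mixture of null laws.

Let $L_0$ and $L_1$ be the likelihood ratios of $n$ rows under this mixture and under the modified model, both with respect to the AMP setup. A Gaussian integral gives, for $j,k\in\{0,1\}$,
\begin{equation}\label{eq:second}
\EE L_jL_k=\EE\big\{1-(1-K_p^{-1})^2(a^\top a')^2\big\}^{-n/2},
\end{equation}
where $a$ and $a'$ are independent draws from the respective mixing laws. In the three cases, $a^\top a'$ is distributed as $t$, $\sqrt{1-a_0^2}\;t$ and $(1-h)t+h$. Here $t$ is a coordinate of a uniform unit vector in dimension $p$ or $p-1$, and its density is at most $C\sqrt p\,(1-t^2)^{(p-4)/2}$. In all three cases
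\[
1-(a^\top a')^2\ge(1-t^2)(1-h^2-2h|t|).
\]
For the third, multiply $1-a^\top a'=(1-h)(1-t)$ by $1+a^\top a'\ge(1+t)(1+h-2h|t|)$.

Substitute $t=v/\sqrt p$. The integrand in \eqref{eq:second} tends to $e^{\delta v^2/2}$, and the density of $v$ tends to the standard normal density. Their product is at most
\[
C\exp\Big\{-\frac{(p-n-4)v^2}{2p}+nh^2+\frac{2nh|v|}{\sqrt p}\Big\}.
\]
Since $\delta<1$, dominated convergence gives $\EE L_jL_k\to(1-\delta)^{-1/2}$ in all three cases. The bound on $\EE L_1^2$, which does not depend on $\beta$, proves contiguity. Also $\EE(L_0-L_1)^2\to0$. The modified model is therefore at total variation distance $o(1)$ from a mixture of null laws, under which the test rejects with probability at most $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(a)]
Divide the data by $K$; this preserves $M$-regularity. Put $\eta=(q-q')/8$ and $h=1/(4M)$. In this proof, $J$ is a fixed integer with $K^4e^{-2J/K^4}\le\eta h^2$, and $b=\sqrt s\,(I-A^J)\theta$. By Lemma~\ref{lem:sgd}, at most $\eta s$ coordinates have $|b_i-\sqrt s\,\theta_i|>h$. If $P$ is $M$-regular, then also $\|b\|_\infty\le B:=M+M(1+M)^J$.

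Choose a polynomial $Q$ of degree $k\ge2$, positive on $\RR$, such that
\[
Q\ge1\text{ on }[-h,h],\qquad Q\le1+\eta\text{ on }[-B,B],\qquad Q(t)\le\eta\text{ for }3h\le|t|\le B .
\]
A squared Weierstrass approximant plus a small constant will do. Let $\Xi=\sum_{i\in S}Q(b_i)$. For every $P\in\calP_K$, we have $V(S)\le\Xi+\eta s$. If $P$ is $M$-regular and $\FDP(S)\le q'$, then
\[
\Xi\le(1+\eta)(q'+\eta)s+\eta s\le(q'+4\eta)s .
\]

Run \eqref{eq:sgd} independently $k$ times with batch size $m=\min(p,\lfloor n/(kJ)\rfloor)=p^{1-o(1)}$. By Lemma~\ref{lem:sgd}, the vectors $\sqrt s\,w_J$ have mean $b$ and covariance at most $vI$, where $v=sp^{-1+o(1)}$. Form $\hat\Xi$ as in Lemma~\ref{lem:poly}, and put $\Upsilon=\sum_{i\in S}(1+b_i^2)^{k/2}\ge s$. Positivity of $Q$ gives $\Xi\ge c_Q\Upsilon$ with $c_Q>0$. Also $\sum_{i\in S}(1+b_i^2)^{k-1}\le\Upsilon^{2-2/k}$. Hence
\[
\frac{\Var\hat\Xi}{\Xi^2}\le p^{o(1)}\,\frac sp\,s^{-2/k}\le p^{-2/k+o(1)},
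\]
uniformly over $S$ and $P\in\calP_K$. Thus $\hat\Xi/\Xi\to1$ in probability, uniformly.

Return $S$ if $\hat\Xi\le(q'+5\eta)s$. This has the stated power. The probability of returning $S$ when $\FDP(S)>q'+7\eta$ is uniformly $o(1)$, so the FDR is at most $q$ once $p$ exceeds a threshold that does not depend on $P$ or $S$. Below that threshold, return $\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(b)]
We connect $S$ to the response through a chain of hidden factors. Fix an integer $J>\max(1,1/c)$, and put $\rho=1/(J+1)$ and $d=\lfloor p/(2J)\rfloor$. Choose $J$ disjoint blocks of $d$ coordinates outside $S$. Let $u_0=\mathbf 1_S/\sqrt s$. For $1\le k\le J$, let $u_k$ be supported on block $k$, with entries $\ell_{kj}/\sqrt d$ for signs $\ell_{kj}$. Let $g=(g_0,\dots,g_{J+1})\in\{\pm1\}^{J+2}$ have density $1+\rho\sum_{k=0}^Jg_kg_{k+1}$ with respect to the uniform law. For $\xi=\pm1$ and an independent $z\sim\calN(0,I_p)$, set
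\[
x=z+\sum_{k=0}^Jg_ku_k,\qquad y=\xi g_{J+1}+\gamma\,u_0^\top x ,
\]
with $\gamma$ chosen below.

On the span of $u_0,\dots,u_J$, the covariance $\Sigma$ acts as the tridiagonal matrix $\Gamma$ with diagonal entries $2$ and off-diagonal entries $\rho$. On the orthogonal complement it is the identity. So $I\preceq\Sigma\preceq3I$, and $\theta=\gamma u_0+\xi\rho\Sigma^{-1}u_J$. Take
\[
\gamma=\rho\,(\Gamma^{-1})_{0J}=\rho(-\rho)^J/\det\Gamma ,
\]
so that $0<|\gamma|\le1/2$. Then $\theta_i=(1+\xi)\gamma/\sqrt s$ for $i\in S$. Thus $\FDP(S)=1$ if $\xi=-1$, and $\FDP(S)=0$ if $\xi=1$.

The density of $g$ is at most $2$, and the eighth moments of Rademacher sums are bounded by the Gaussian ones. Hence $\|a^\top x\|_8\le(105^{1/8}+210^{1/8})|a|\le4|a|$ and $\|y\|_8\le3$, and all these laws lie in $\calP_4$. The vector $\Sigma^j\theta$ lies in the span of the $u_k$ and has norm at most $3^j$, so $\sqrt s\,\|\Sigma^j\theta\|_\infty\le3^j\sqrt{2J}$. The laws with $\xi=1$ are therefore $M$-regular for $M=\max\{3,\sqrt{2J},1/|\gamma|\}$.

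Now let $\xi$ and the $\ell_{kj}$ be independent uniform signs. It suffices to show that the mutual information between $\xi$ and the data tends to zero. Indeed, by Pinsker's inequality the two mixtures over $\ell$ are then at total variation distance $o(1)$, and a valid certifier returns $S$ with probability at most $q$ when $\xi=-1$. We use the information-percolation method of \citet{pw20} and \citet{ab}.

Reveal $g_{0\mu}$ and $\xi g_{J+1,\mu}$ for every row $\mu$. The only other informative data are the entries $g_{k\mu}\ell_{kj}/\sqrt d+\calN(0,1)$. We use the following strong data-processing inequality \citep{pw17}. If $\xi\to Z\to O$ is a Markov chain, $Z$ is binary, and $O$ has conditional densities $f_\pm$, then
\[
I(\xi;O)\le I(\xi;Z)\int(\sqrt{f_+}-\sqrt{f_-})^2 .
\]
Here the integral is $2(1-e^{-1/(2d)})\le1/d$. Apply this to one entry at a time, conditionally on all other observations. It shows that the information does not decrease if each entry is independently \emph{open} with probability $1/d$, in which case it reveals $g_{k\mu}\ell_{kj}$, and is erased otherwise.

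Condition on the set of open entries. Say that $(k,\mu)$ and $(k,\mu')$, with $\mu\ne\mu'$, are \emph{linked} if some column of block $k$ is open in both rows. Since the $\ell_{kj}$ are uniform, the law of the open entries depends on $g$ only through the products $g_{k\mu}g_{k\mu'}$ over linked pairs. Call $(k,\mu)$ \emph{active} if it has a link or if $k\in\{0,J+1\}$. Form a graph on the active pairs whose edges are the links, together with $\{(k,\mu),(k+1,\mu)\}$ whenever both ends are active. The marginal density of the active signs is
\[
\prod_\mu\Big(1+\rho\sum_{k:\ (k,\mu),\,(k+1,\mu)\text{ active}}g_{k\mu}g_{k+1,\mu}\Big).
\]
It is unchanged by flipping all signs in a component of the graph. Suppose that no component meets both $k=0$ and $k=J+1$. Flipping the components that meet $k=J+1$ then reverses every $g_{J+1,\mu}$, and preserves every $g_{0\mu}$ and every link product. So the observations have the same law for $\xi=\pm1$. The mutual information is therefore at most $\log2$ times the probability that some component meets both ends.

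To bound this probability, consider the bipartite graph that joins a row to a column when their entry is open. If a component meets both ends, it has an active pair for each $1\le k\le J$. Hence some component of the bipartite graph contains $J$ columns of degree at least two.

Suppose first that this component has at least $J$ rows. We can then list $J$ rows so that each, after the first, is joined to an earlier one through a column. That column is either one already used, which requires one more open entry, or a new one, which requires two. The expected number of such configurations is at most
\[
n\Big(\frac{nJ}d+\frac{nJ\cdot Jd}{d^2}\Big)^{J-1}=O(p^{1-cJ}).
\]
Suppose instead that the component has fewer than $J$ rows. Then there is a set of fewer than $J$ rows such that $J$ columns are each open in two of them. This has probability at most $Jn^J(Jd\cdot J^2/d^2)^J=O(p^{-cJ})$. Both bounds tend to zero because $cJ>1$.
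\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lfdr}]
We may assume $\pi_p<q$. On the event of Theorem~\ref{thm:bound}, every selected cell has $\FDP(C)\le q-\pi_p$. This proves \eqref{eq:maxlfdr}.

Write $G(S)=q|S|-V(S)$, and work on the same event when the procedure does not abort. A selected cell has $G(C)\ge0$. Any other cell has $G(C)\le\pi_p|C|+U(C)-V(C)$, and this upper bound is nonnegative. There are at most $\sqrt J$ cells, so
\[
\max_{S\in\calU(\calC)}G(S)-G(\hat S^{\rm loc})\le\pi_pp+U([p])-V([p])+\sqrt J\,\Delta p=o_P(p),
\]
by \eqref{eq:E} and $\sqrt J\,\Delta\to0$. Now apply \eqref{eq:port} with $B=\{t:\lfdr(t)<q\}$. It gives $\max_SG(S)/p\ge\EE(q-\lfdr(T))_+-\eta-o_P(1)$ for every $\eta>0$, which completes the proof.
\end{proof}

\end{document}
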